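# Agnostic Active Learning Reduces to Passive Risk Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In active learning, an algorithm chooses which points in a pool of unlabeled data should be labeled, aiming to reach a given error rate with fewer labels than random sampling requires. For a class of VC dimension $d$ whose best error rate is $\beta$, the optimal number of labels for excess error $\varepsilon$ has leading term $d\beta^2/\varepsilon^2$, a factor $\beta$ below that of passive learning. Methods built on an ordinary risk minimizer were not known to attain it. This work shows that it is attained, for every class and every distribution, by $O(\beta/\varepsilon+\log^2(1/\varepsilon))$ calls to a passive learning algorithm on reweighted labeled examples. The passive algorithm may be empirical risk minimization or an improper agnostic learner. It may also minimize any convex classification-calibrated surrogate loss, in which case $\beta$ is essentially the best surrogate risk in the class. No disagreement coefficient appears, and the model need not be well specified. In particular, we obtain a polynomial-time, distribution-free active learning algorithm for support vector machines with the optimal leading term. A recursive version adapts to Tsybakov noise, with guarantees expressed in terms of the approximation loss.

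## 1. Introduction

Most supervised learning is carried out by a single kind of subroutine, which takes weighted labeled examples and returns a predictor of small weighted loss. For some classes this can be done with the 0-1 loss itself. More often the 0-1 loss is replaced by a convex surrogate, so that the subroutine runs in polynomial time. In either case the model is rarely correct, and we can only ask that the learned classifier compete with the best predictor in the model.

In this work we ask how many labels such a subroutine can save when it is used for *active learning*, where the learner sees unlabeled points and chooses which labels to request. Without computational constraints, the answer is known. Let $d$ be the VC dimension of a class and $\beta$ its best error rate. Passive learning needs on the order of $d\beta/\varepsilon^2$ labels to reach error $\beta+\varepsilon$, and Hanneke [13] proved that active learning reduces this leading term to $d\beta^2/\varepsilon^2$, which is optimal.

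For methods that access the class through a risk minimizer, much less was known. With the 0-1 loss, their general guarantees multiply the leading term by the disagreement coefficient or a related quantity, which can cancel the entire saving. With a surrogate loss, the general theory of Hanneke and Yang [15] also assumes that the class contains the minimizer of the surrogate risk over all functions. They left the general case open, and anticipated that it would need a different approach.

We show that efficiency costs nothing in the leading term. Our main result (Theorem 2) converts any passive learner whose weighted training error is at most the weighted loss of a comparator into an active learner that competes with this comparator. The number of labels is
$$O\!\left(\frac{\beta^2}{\varepsilon^2}\Big(d+\log\frac1\delta\Big)\right)+\tilde O\!\left(\frac d\varepsilon\right),$$
for bounded losses and confidence $1-\delta$. The passive learner receives only truly labeled examples with nonnegative weights, so a convex training problem stays convex. With empirical risk minimization, a small modification recovers the full bound of [13], including its dependence on the star number (Theorem 3). Under Tsybakov noise, a recursive version gives smaller bounds in terms of the approximation loss (Theorem 4).

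The idea is to start from a pilot classifier, and to use the passive learner to discover where the comparator might differ from it. We slightly discount the examples that the pilot classifies correctly, which invites the learner to disagree with the pilot. Each region of disagreement either is noisy or leads to a better classifier, so these regions have total probability $O(\beta)$. When no useful disagreement remains, either the comparator nearly agrees with the pilot elsewhere, or we have already beaten it. Only the small discovered region then needs to be sampled at the passive rate.

### 1.1 Related Work

Disagreement-based agnostic active learning began with Balcan, Beygelzimer, and Langford [2]. Dasgupta, Hsu, and Monteleoni [9], Beygelzimer et al. [5], and Huang et al. [17] gave versions that use an empirical risk minimization oracle. Zhang and Chaudhuri [24] and Katz-Samuels et al. [19] went beyond uniform sampling of the disagreement region, and the latter include an oracle-efficient method. The bounds in these works that are stated in terms of $\beta$ all carry an additional distribution-dependent factor.

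The closest work to ours is that of Hanneke [13]. It isolates regions on which near-optimal classifiers disagree, samples them more heavily, and exploits the alternative that a spliced classifier beats the whole class. Related ideas appear in passive learning [14] and in learning with abstention [7, 21]. We take this overall strategy from these works. The method of [13] maintains a version space, searches for pairs of classifiers within it, and optimizes over a class of composite classifiers. To our knowledge it has no implementation by ordinary risk minimization. What is new here is a way to find the regions by reweighting alone, and an analysis that compares against a single unknown loss function. The latter is what admits surrogate losses and improper learners. Hanneke [12] gave an earlier reduction from active to passive learning, with asymptotic guarantees, mainly for the noise-free case.

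The passive theory of surrogate losses is due to Zhang [25] and Bartlett, Jordan, and McAuliffe [3]. Active learning with surrogate losses or regression oracles has been analyzed for well-specified models [15, 22, 26]. Ganju et al. [11] weaken this assumption, but require that the best fit on every subregion preserve the Bayes decision and a function of its margin. Awasthi, Balcan, and Long [1] use the hinge loss to obtain constant-factor guarantees under log-concave marginals. Lewis-weight sampling [8, 20] gives bounds comparable to ours for the absolute loss over a linear space, but does not cover one-sided losses or general classes.

## 2. Definitions

Let $(X,Y)$ have distribution $P$ on $\mathcal X\times\{-1,+1\}$. For $U\subseteq\mathcal X$, write $P\phi=\mathbb E\,\phi(X,Y)$, $P_U\phi=\mathbb E[\phi(X,Y)\mathbf 1_U(X)]$, and $P(U)=P_U1$. Note that $P_U$ is not normalized.

For a classifier $g$, let $e_g(x,y)=\mathbf 1[g(x)\ne y]$ and $\mathrm{er}(g)=Pe_g$. Let $\mu(x)=\mathbb E[Y\mid X=x]$, and let $\mathrm{er}^\star$ be the Bayes error rate. As in [15], $g_{U,h}$ denotes the *spliced* classifier equal to $g$ on $U$ and to $h$ elsewhere. We make the customary measurability assumptions.

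An active learning algorithm observes the points $X_1,X_2,\ldots$ of an i.i.d. sequence drawn from $P$, and may request any of the labels $Y_i$. Throughout, $\varepsilon,\delta\in(0,1)$ and $\mathrm{Log}(x)=\max\{\ln x,1\}$. The symbol $\lesssim$ hides a universal constant.

### 2.1 Passive Learning Oracles

Let $\mathcal G$ be a class of classifiers of VC dimension at most $d$, where $d\ge1$, and let $\bar\ell\ge1$.

**Definition 1.** An *oracle* $\mathcal O$ maps labeled examples $z_1,\ldots,z_N$ with weights $\omega_i\ge0$ to a classifier $g\in\mathcal G$. It *dominates* a cost function $c:\mathcal X\times\{-1,+1\}\to[0,\bar\ell]$ if, for every input,
$$\sum_i\omega_i\,e_g(z_i)\le\sum_i\omega_i\,c(z_i).$$

Fix a parameter $\kappa\in(0,1/8]$ and a cost $c$ dominated by $\mathcal O$. Define
$$\bar c=c+\kappa(c-1)_+,\qquad \beta=P\bar c,\qquad A=\beta-\mathrm{er}^\star,\qquad \Gamma=\mathrm{Log}\frac1{\kappa\varepsilon\delta}.$$
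Thus $\beta=Pc$ when $c\le1$, and $\beta\le(1+\kappa)Pc$ in general. Every oracle dominates the constant $1$, so we assume $\beta\le1$. Applying the oracle to $(x,+1)$ and $(x,-1)$, weighted by their conditional probabilities, shows that $A\ge0$.

Our algorithms are given $d,\bar\ell,\kappa,\varepsilon,\delta$. They are told nothing about $c$ or $P$, so the guarantees apply to whichever dominated cost is best.

### 2.2 A Few Examples of Oracles

**Example 1.** Weighted empirical risk minimization over a class $\mathcal C$ has $\mathcal G=\mathcal C$, and dominates $e_{h^*}$ for every $h^*\in\mathcal C$. Here $\beta=\mathrm{er}(h^*)$.

**Example 2.** Any agnostic PAC learner for $\mathcal C$ with outputs in $\mathcal G$ can be run on draws from the weighted empirical distribution. With accuracy $\varepsilon$, it dominates $e_{h^*}+\varepsilon$. Its failure probability can be absorbed into $\delta$ by a union bound over the calls.

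**Example 3.** Let $\ell\ge0$ be a convex classification-calibrated loss, scaled so that $\ell(0)=1/2$. Calibration means that $\ell'(0)$ exists and equals $-\sigma<0$ [3]. For $t$ uniform on $[-\frac1{2\sigma},\frac1{2\sigma}]$, the probability that $\mathrm{sign}(z-t)\ne y$ is $\frac12-\sigma yz$ clipped to $[0,1]$. By convexity, this is at most $\min\{\ell(yz),1\}$.

Given a class $\mathcal F$ of real functions on which the loss is at most $\bar\ell$, minimize the weighted $\ell$-risk over $\mathcal F$ and then choose the best threshold. This oracle has $\mathcal G=\{\mathrm{sign}(f-t):f\in\mathcal F,\ t\in\mathbb R\}$, and dominates $c(x,y)=\ell(yf(x))$ for every $f\in\mathcal F$. An optimization error of $\varepsilon$ per unit weight merely adds $\varepsilon$ to $c$.

Write $\mathrm R_\ell(f)=Pc$. Since $P\min\{c,1\}\ge\mathrm{er}^\star$, we have $P(c-1)_+\le\mathrm R_\ell(f)-\mathrm{er}^\star$, so that
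$$A\le(1+\kappa)\big(\mathrm R_\ell(f)-\mathrm{er}^\star\big).\tag{1}$$
For the hinge loss $\ell(z)=\frac12(1-z)_+$, the minimum $\ell$-risk over all functions is $\mathrm{er}^\star$. For the best $f\in\mathcal F$, the right side of (1) is then $1+\kappa$ times the *approximation loss* of $\mathcal F$.

## 3. Baselines for Passive and Active Learning

The following known lower bounds are our points of comparison. Suppose $\mathcal C$ has VC dimension $d\ge2$, $\beta\le1/4$, and $\varepsilon/\beta$ and $\delta$ are below small constants. Consider distributions supported on a shattered set, with Bayes error at most $\beta$. To guarantee excess error $\varepsilon$ with probability $1-\delta$, passive and active learning respectively need
$$\Omega\!\left(\frac{\beta}{\varepsilon^2}\Big(d+\mathrm{Log}\frac1\delta\Big)\right)\qquad\text{and}\qquad\Omega\!\left(\frac{\beta^2}{\varepsilon^2}\Big(d+\mathrm{Log}\frac1\delta\Big)\right)\tag{2}$$
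labels. See [10] for the first bound and [4, 16, 18] for the second.

The *star number* $\mathfrak s$ of $\mathcal C$ is the largest $s$, possibly infinite, for which there are points $x_1,\ldots,x_s$ and classifiers $g_0,\ldots,g_s\in\mathcal C$ such that $g_i(x_j)\ne g_0(x_j)$ exactly when $i=j$. Even without noise, active learning needs $\Omega(\min\{\mathfrak s,1/\varepsilon\})$ labels [16]. Thus a term of order $1/\varepsilon$ cannot be avoided in general.

## 4. Alternative Use of the Oracle

A *Poisson sample* of intensity $n$ consists of the next $N$ points of the data sequence, for an independent $N\sim\mathrm{Poisson}(n)$. The constants $C_1,C_2$ below are sufficiently large universal constants. Given $\gamma\in(0,\kappa]$, set
$$w=\frac{\gamma}{16},\qquad K=\Big\lceil\log_2\frac6\varepsilon\Big\rceil,\qquad \tau_k=2^{-k},\qquad n_k=C_1\frac{(d+\bar\ell)\,\mathrm{Log}\frac1{\gamma\varepsilon\delta}}{\gamma\tau_k}.$$
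Given a pilot classifier $h$, two samples $S$ and $T$, and a region $\Delta$, we weight the examples by
$$n_k\,\omega(x,y)=\begin{cases}1+w-\gamma&\text{for examples of $S$ with }h(x)=y,\\ 1-w&\text{for examples of $S$ with }h(x)\ne y,\\ \gamma&\text{for examples of $T$ with $h(x)=y$ and }x\in\Delta.\end{cases}\tag{3}$$
The other examples of $T$ are not passed to the oracle.

> **Algorithm 1**
> Input: region $U$, pilot $h$, parameters $\gamma,\varepsilon,\delta$
> Output: classifier $H$, regions $U_k$ and $\Delta_k$
>
> 0. $U_1\gets U$, $H\gets h$
> 1. For $k=1,\ldots,K$
> 2. $\quad$ Draw Poisson samples $S,T$ of intensity $n_k$; keep only the points in $U_k$, and request their labels
> 3. $\quad$ $\Delta\gets\emptyset$, $v\gets0$
> 4. $\quad$ Repeat at most $6/\tau_k$ times
> 5. $\qquad$ Call $\mathcal O$ with the weights (3) to get $g$, and let $\Phi\gets\sum\omega\cdot(e_g-e_h)$
> 6. $\qquad$ If $\Phi\ge v-\tau_k$, go to Step 10
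> 7. $\qquad$ $B\gets\{x\in U_k\setminus\Delta:g(x)\ne h(x)\}$ and $u\gets\Phi+\frac{\tau_k}4-\frac1{n_k}\sum_{(x,y)\in T,\,x\in B}(yh(x)-2\gamma)$
> 8. $\qquad$ If $u<v$, let $v\gets u$ and redefine $H$ on $U_k$ to be $g_{\Delta,h}$
> 9. $\qquad$ $\Delta\gets\Delta\cup B$
> 10. $\quad$ $\Delta_k\gets\Delta$, $U_{k+1}\gets U_k\setminus\Delta_k$

We first describe the method informally. Say that $g$ *breaks* an example if $h$ classifies it correctly and $g$ does not. The terms in $w$ absorb sampling error. Apart from them, $\Phi$ estimates the error of $g$ relative to $h$, minus $\gamma$ times the probability of the examples outside $\Delta$ that $g$ breaks. The oracle is therefore rewarded for finding new regions of disagreement.

Inside $\Delta$, the reward is canceled by the second sample $T$. Canceling it on $S$ would not work, since $\Delta$ is fitted to $S$ and could cover exactly the sampled points that the comparator breaks.

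The number $v$ bounds the error of $H$ relative to $h$. If $h$ is mostly correct on a new region $B$, then undoing $g$ on $B$ gives a better classifier, and $v$ drops. Otherwise $h$ makes many mistakes on $B$. Both possibilities are paid for by $\mathrm{er}(h)$, which bounds the total size of the regions.

When the loop stops, the comparator breaks few examples outside $\Delta$, unless $H$ already beats it on $U_k$. In the first case, the next stage estimates the comparator's loss more accurately at little cost. Hence $H$ competes with the comparator on some $U_k$, though we do not know which. The next routine learns on the isolated regions and selects $k$.

> **Algorithm 2**
> Input: classifier $H$, regions $V_1\subseteq\cdots\subseteq V_K$ (for any $K\ge1$), parameters $\varepsilon,\delta$
>
> 0. Let $\hat p$ be the fraction of $\lceil C_2\mathrm{Log}(1/\delta)/\varepsilon\rceil$ unlabeled points lying in $V_K$; if $\hat p\le\varepsilon/4$, return $H$
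> 1. Request the labels of the next $N=\Big\lceil C_2\Big(\frac{\hat p^2}{\varepsilon^2}\big(d+\mathrm{Log}\frac1\delta\big)+\frac{\hat p\,\bar\ell}{\kappa\varepsilon}\mathrm{Log}\frac1\delta\Big)\Big\rceil$ points lying in $V_K$
> 2. For each $k$, call $\mathcal O$ with unit weights on those lying in $V_k$, to get $g_k$
> 3. Return the classifier $(g_k)_{V_k,H}$ with the fewest mistakes on the $N$ examples

A good pilot is obtained by running the whole procedure at a coarser accuracy. Let $m=\lceil\log_2(1/\varepsilon)\rceil$, $\varepsilon_i=2^{m-i}\varepsilon$, and $\delta_i=\delta/(2(m-i+1)^2)$.

> **Algorithm 3**
>
> 0. Let $h_0$ be a constant classifier
> 1. For $i=1,\ldots,m$
> 2. $\quad$ Run Algorithm 1 on $U=\mathcal X$ with pilot $h_{i-1}$ and parameters $\kappa,\varepsilon_i/2,\delta_i/2$
> 3. $\quad$ Run Algorithm 2 on $H$ and $V_k=\bigcup_{j<k}\Delta_j$ ($k\le K$) with parameters $\varepsilon_i/2,\delta_i/2$, to get $h_i$
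> 4. Return $\hat h=h_m$

## 5. Main Results

The results in this section are derived in Section 7 from the general analysis of Section 6.

### 5.1 Arbitrary Distributions

**Theorem 2.** *Suppose $\mathcal O$ dominates $c$. For every $P$, with probability at least $1-\delta$, Algorithm 3 returns $\hat h$ with $\mathrm{er}(\hat h)\le\beta+\varepsilon$, and the number of labels it requests is*
$$\lesssim\ \frac{\beta^2}{\varepsilon^2}\Big(d+\mathrm{Log}\frac1\delta\Big)+\frac{(d+\bar\ell)\,\Gamma}{\kappa\varepsilon}.\tag{4}$$
*On the same event, it makes $\lesssim\beta/\varepsilon+\mathrm{Log}^2(1/\varepsilon)$ oracle calls, and the number of unlabeled points it uses satisfies (4) with $\beta$ in place of $\beta^2$.*

The remaining computation is polynomial in these quantities, counting an evaluation of a member of $\mathcal G$ as one step. By (2), the leading terms for labels and for unlabeled points are both optimal up to constants. By Example 2, every polynomial-time agnostic PAC learner yields a polynomial-time active learner satisfying (4), with $d$ the VC dimension of its output class.

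### 5.2 Empirical Risk Minimization and the Star Number

With an exact minimizer of the 0-1 loss, the second term can be reduced by also discarding points whose classification is settled.

**Theorem 3.** *Let $\mathcal O$ be weighted empirical risk minimization over a class $\mathcal C$ of VC dimension $d\geq 1$ and star number $\mathfrak s$. Let $h^*\in\mathcal C$ and $\beta=\mathrm{er}(h^*)$. For every $P$, with probability at least $1-\delta$, the variant of Algorithm 3 in Section 7.2 returns $\hat h$ with $\mathrm{er}(\hat h)\le\beta+\varepsilon$, and the number of labels it requests is*
$$\lesssim\ \frac{\beta^2}{\varepsilon^2}\Big(d+\mathrm{Log}\frac1\delta\Big)+d\,\min\Big\{\mathfrak s,\frac1\varepsilon\Big\}\,\mathrm{Log}^2\frac1\varepsilon\ \mathrm{Log}\frac1{\varepsilon\delta}.$$
*The bounds of Theorem 2 on unlabeled points and oracle calls remain valid, except for $\lesssim\mathrm{Log}^2(1/\varepsilon)$ further calls for each point processed or classified.*

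Up to logarithmic factors in the second term, this is the label complexity of [13], now attained with polynomially many calls to an ordinary empirical risk minimizer.

### 5.3 Noise Conditions and the Approximation Loss

The quantity $\beta$ counts all label noise alike, including noise that does little to obscure the best decision. For a finer bound, define
$$\rho(t)=\sup\big\{\mathbb E\,\phi(X):\ \phi:\mathcal X\to[0,1],\ \mathbb E[\phi(X)|\mu(X)|]\le t\big\}.$$
This is the largest probability with which a randomized classifier of excess error at most $t$ can disagree with the Bayes classifier. It is nondecreasing and concave. Let
$$\Lambda(\varepsilon)=\frac{\rho(A+\varepsilon)^2}{\varepsilon^2}+\frac1\varepsilon\,\sup_{t\ge A+\varepsilon}\frac{\rho(t)^2}{t}.$$

**Theorem 4.** *Suppose $\mathcal O$ dominates $c$. For every $P$, with probability at least $1-\delta$, the variant of Algorithm 3 in Section 7.3 returns a randomized classifier $\hat h$ with $\mathrm{er}(\hat h)-\mathrm{er}^\star\le A+\varepsilon$, and the number of labels it requests is*
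$$\lesssim\ (d+\bar\ell)\Big(\Lambda(\varepsilon)+\frac1{\kappa\varepsilon}\Big)\Gamma^5 .$$
*The numbers of oracle calls and unlabeled points are polynomial in $d,\bar\ell,1/\kappa,1/\varepsilon$, and $\mathrm{Log}(1/\delta)$.*

The noise condition of Tsybakov [23] takes the following form.

**Condition 5.** For some $a\ge1$ and $\alpha\in(0,1]$, every $V\subseteq\mathcal X$ has $P(V)\le a\,(P_V|\mu|)^\alpha$.

**Corollary 6.** *Under Condition 5, Theorem 4 holds with $\Lambda(\varepsilon)$ replaced by*
$$\frac{a^2(A+\varepsilon)^{2\alpha}}{\varepsilon^2}+\frac{a^{1/\alpha}}{\varepsilon}\,\mathbf 1[\alpha>1/2].$$

The algorithm does not need to know $a$, $\alpha$, or $A$. For the hinge loss, (1) shows that the excess error is at most $1+\kappa$ times the approximation loss, plus $\varepsilon$. Up to the factor $1+\kappa$, this is the classical passive guarantee [3, 25]. It settles, for this loss, the general case left open in [15].

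When $A=0$ and $\alpha\le1/2$, the bound is $\tilde O(a^2d\,\varepsilon^{2\alpha-2})$ for fixed $\kappa$ and $\bar\ell$. Up to logarithmic factors this is the minimax label complexity [16], and it lacks the disagreement coefficient of the corresponding bound in [15].

### 5.4 An Example: Linear Functions

Let $\mathcal X$ be the unit ball of $\mathbb R^d$, let $W\ge1$, and let $\ell(z)=\frac12(1-z)_+$. Define
$$\beta_{\rm lin}=\min_{\|\theta\|\le W}\mathbb E\Big[\ell(Y\theta\cdot X)+\tfrac18\big(\ell(Y\theta\cdot X)-1\big)_+\Big]\ \le\ \tfrac9{16}\min_{\|\theta\|\le W}\mathbb E\,(1-Y\theta\cdot X)_+ .$$

**Corollary 7.** *There is an active learning algorithm such that, for every $P$, with probability at least $1-\delta$, it runs in time polynomial in $d,W,1/\varepsilon,\mathrm{Log}(1/\delta)$, returns $\hat h$ with $\mathrm{er}(\hat h)\le\beta_{\rm lin}+\varepsilon$, and requests*
$$\lesssim\ \frac{\beta_{\rm lin}^2}{\varepsilon^2}\Big(d+\mathrm{Log}\frac1\delta\Big)+\frac{d+W}{\varepsilon}\,\mathrm{Log}\frac1{\varepsilon\delta}$$
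*labels.*

If $W\ge\sqrt d$ and $X$ is supported on the standard basis, then $\beta_{\rm lin}=\mathrm{er}^\star$. By (2), the leading term therefore cannot be improved even with unlimited computation, and the leading term of every passive method is larger by a factor of order $1/\beta_{\rm lin}$.

## 6. General Theorems

The proofs of the results in this section appear in Appendix A.

### 6.1 Concentration Inequalities

We use three standard facts about the empirical measure $P_N$ of $N$ i.i.d. points [6]. Each holds with probability at least $1-\delta$.

- Uniformly over the indicators $\phi$ of a class of VC dimension at most $d$, $|P_N\phi-P\phi|\lesssim\sqrt{(d+\mathrm{Log}(1/\delta))/N}$.
- Uniformly over the same indicators, $|P_N\phi-P\phi|\lesssim\sqrt{\eta P\phi}+\eta$, where $\eta=(d\,\mathrm{Log}(N/d)+\mathrm{Log}(1/\delta))/N$.
- For one function $\phi$ with values in $[0,\bar\ell]$, the last inequality holds with $\eta=\bar\ell\,\mathrm{Log}(1/\delta)/N$.

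For a Poisson sample $T$ of intensity $n$, write $\check P\phi=\frac1n\sum_{z\in T}\phi(z)$ and $\check P_\Delta\phi=\check P(\phi\mathbf 1_\Delta)$. The second part of the next lemma lets us use $T$ on regions chosen with its help, without paying for their complexity.

**Lemma 8.** *Let $\mathcal E$ consist of the indicators of two classes of VC dimension at most $d$, and at most five functions with values in $[0,\bar\ell]$. There is a universal constant $C_0$ such that the following hold whenever $\nu,\zeta\in(0,1)$ and*
$$n\ge C_0\,\frac{d\,\mathrm{Log}\frac1{\nu\zeta}+\bar\ell\,\mathrm{Log}\frac1\delta}{\nu\zeta}.$$

(a) *With probability at least $1-\delta$, every $\phi\in\mathcal E$ has $|\check P\phi-P\phi|\le\nu P\phi+\zeta$.*

(b) *Let $\emptyset=\Delta^0\subseteq\Delta^1\subseteq\cdots$ be a sequence of regions of bounded length. Suppose each $\Delta^{i+1}$ is determined by the examples of $T$ in $\Delta^i$ and by randomness independent of $T$. With probability at least $1-2\delta$, every $i$ and every $\phi\in\mathcal E$ have $|\check P_{\Delta^i}\phi-P_{\Delta^i}\phi|\le2\nu P\phi+2\zeta$.*

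### 6.2 General Analysis of Algorithm 1

We allow Step 10 to take $U_{k+1}$ to be any subset of $U_k\setminus\Delta_k$ determined by the data so far. For $k\le K+1$, define
$$b_k=P_{U_k}\big(c\,\mathbf 1[h=y]\big),\quad r_k=P_{U_k}\big((1-c)_+\mathbf 1[h\ne y]\big),\quad o_k=P_{U_k}\big((c-1)_+\mathbf 1[h\ne y]\big).$$
These measure what the comparator breaks, what it repairs, and its cost in excess of $1$ on the pilot's mistakes. With $H$ the final classifier, let
$$J_k=P_{U_k}(e_h-e_H),\qquad D_k=r_k-b_k-(1+\kappa)o_k-J_k,\qquad \Pi_k=\gamma b_k+J_k .$$
Since $P_{U_k}(e_h-c)=r_k-b_k-o_k$, we have
$$P_{U_k}(e_H-\bar c)\le D_k.\tag{5}$$
Finally, let $\lambda_k=4^k/\sum_{j=1}^K4^j$ and $\bar\Delta=\bigcup_k\Delta_k$.

**Theorem 9.** *Suppose $\mathcal O$ dominates $c$. For any $U$, any $h$, and any $\gamma\in(0,\kappa]$, with probability at least $1-\delta$, Algorithm 1 has the following properties.*

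(a) *Every $\Pi_k$ is nonnegative, $\Pi_1\le2$, and for $k\le K$,*
$$\Pi_{k+1}+(1-\gamma/8)D_k\le\Pi_k/4+2\tau_k.\tag{6}$$

(b) $\sum_{k=1}^K\lambda_k\,P_{U_k}(e_H-\bar c)\le\varepsilon$.

(c) *$P(\bar\Delta)\le5\,\mathrm{er}(h)$, and $P_{\bar\Delta}|\mu|\le3(\mathrm{er}(h)-\mathrm{er}^\star)+3\gamma P(\bar\Delta)$.*

(d) *Stage $k$ uses at most $3n_k$ unlabeled points, $n_k(3P(U_k)+\tau_k)$ labels, and $1+16\,\mathrm{er}(h)/\tau_k$ oracle calls.*

(e) *For all $k$ and $g\in\mathcal G$, let $p=P(U_k\cap\{g\ne h\})$, and let $n_k\hat p$ be the number of points of the stage-$k$ sample $S$ in this set. Then $|\hat p-p|\le\gamma p/32+\tau_k/10$.*

### 6.3 General Analysis of Algorithm 2

**Lemma 10.** *Suppose $\mathcal O$ dominates $c$, and let $p=P(V_K)$. With probability at least $1-\delta$, Algorithm 2 returns $\hat h$ with*
$$\mathrm{er}(\hat h)\le\min_k\big(P_{V_k}\bar c+P_{\mathcal X\setminus V_k}e_H\big)+\varepsilon .$$
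*On this event it requests $\lesssim pL$ labels and uses $\lesssim L$ unlabeled points, where*
$$L=\frac{p}{\varepsilon^2}\Big(d+\mathrm{Log}\frac1\delta\Big)+\frac{\bar\ell}{\kappa\varepsilon}\mathrm{Log}\frac1\delta .$$

## 7. Derivations of the Explicit Results

### 7.1 Arbitrary Distributions

*Proof of Theorem 2.* Each call to Algorithm 1 or 2 uses fresh data, and $\sum_i\delta_i<\delta$. So with probability at least $1-\delta$, the conclusions of Theorem 9 and Lemma 10 hold for all calls.

In round $i$, Theorem 9(b) gives an index $k$ with $P_{U_k}(e_H-\bar c)\le\varepsilon_i/2$. Since $V_k=\mathcal X\setminus U_k$, Lemma 10 gives $\mathrm{er}(h_i)\le\beta+\varepsilon_i$. This also holds for $i=0$, since $\varepsilon_0\ge1$. Taking $i=m$ proves the error bound.

The pilot in round $i$ thus has error at most $\beta+2\varepsilon_i$, and Theorem 9(c) gives $P(V_K)\le5(\beta+2\varepsilon_i)$. By Theorem 9(d) and Lemma 10, the number of labels in round $i$ is
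$$\lesssim\frac{\beta^2}{\varepsilon_i^2}\Big(d+\mathrm{Log}\frac1{\delta_i}\Big)+\frac{(d+\bar\ell)\,\Gamma}{\kappa\varepsilon_i}.$$
The number of unlabeled points obeys the same bound with $\beta$ in place of $\beta^2$. The number of oracle calls is $\lesssim\beta/\varepsilon_i+\mathrm{Log}(1/\varepsilon)$. Since $\varepsilon_i=2^{m-i}\varepsilon$ and $\mathrm{Log}(1/\delta_i)\lesssim\mathrm{Log}(1/\delta)+\mathrm{Log}(m-i+1)$, summing over $i$ proves the theorem. ∎

*Proof of Corollary 7.* Use the oracle of Example 3, solving each convex problem to accuracy $\varepsilon/4$ per unit weight by the projected subgradient method. The class $\mathcal G$ of halfspaces has VC dimension $d+1$, and $\bar\ell\lesssim W$. With $\kappa=1/8$, the oracle dominates a cost having $\beta\le\beta_{\rm lin}+\varepsilon/2$. Apply Theorem 2 with accuracy $\varepsilon/2$. ∎

### 7.2 Empirical Risk Minimization and the Star Number

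Take $\kappa=1/8$, $\bar\ell=1$, and $c=e_{h^*}$. At the end of stage $k$ of Algorithm 1, let $\mathcal C_k$ be the set of $g\in\mathcal C$ that disagree with $h$ on at most $140\tau_kn_k$ points of $S$. Replace the update in Step 10 by
$$U_{k+1}\gets\{x\in U_k\setminus\Delta_k:\ g(x)\ne h(x)\text{ for some }g\in\mathcal C_k\}.$$
One oracle call tests whether such a $g$ exists. We label $S$ by $h$, and add the example $(x,-h(x))$ with weight exceeding the total of the others.

We use the following fact from [16, Theorem 10]. For any distribution $Q$ on $\mathcal X$, any $g_0\in\mathcal C$, and any $t>0$,
$$Q\big(x:\ g(x)\ne g_0(x)\text{ for some $g\in\mathcal C$ with }Q(g\ne g_0)\le t\big)\le\mathfrak s\,t.\tag{7}$$

*Proof of Theorem 3.* Consider one call to Algorithm 1, with accuracy $\varepsilon'$, on the event of Theorem 9. Let $k^*$ be the first $k\le K$ with $D_k<0$, or $K$ if there is none.

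Induction on (6) gives $\Pi_k\le8\tau_k$ for all $k\le k^*$, and then (6) gives $D_k\le5\tau_k$ for these $k$. Since $o_k=0$ and $\gamma=1/8$,
$$P(U_k\cap\{h^*\ne h\})=b_k+r_k=2b_k+J_k+D_k\le16\Pi_k+D_k\le133\tau_k\qquad(k\le k^*).$$
By Theorem 9(e), $h^*\in\mathcal C_k$ for $k\le k^*$. Hence $H=h=h^*$ on the points that the new rule discards in the stages before $k^*$. The complement of $V_{k^*}$ consists of these points and $U_{k^*}$. Also $D_{k^*}\le5\tau_K\le\varepsilon'$, because either $D_{k^*}<0$ or $k^*=K$. By (5),
$$P_{V_{k^*}}c+P_{\mathcal X\setminus V_{k^*}}e_H\le\beta+\varepsilon'.$$
As in the proof of Theorem 2, it follows that $\mathrm{er}(h_i)\le\beta+\varepsilon_i$ in every round.

We now count labels. By Theorem 9(e), for every $k$, each $g\in\mathcal C_k$ has $P(U_k\cap\{g\ne h\})\le141\tau_k$. If $\mathcal C_k$ is empty or $P(U_k)=0$, then $P(U_{k+1})=0$. Otherwise, fix $g_0\in\mathcal C_k$ and apply (7) to the distribution of $X$ given $X\in U_k$. This yields
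$$P(U_{k+1})\le141\tau_k+282\,\mathfrak s\,\tau_k.$$
By Theorem 9(d), each stage therefore requests $\lesssim d\,\Gamma\min\{\mathfrak s,1/\varepsilon\}$ labels, and there are $\lesssim\mathrm{Log}^2(1/\varepsilon)$ stages in all. In round $i$, Algorithm 2 requests $\lesssim(\beta^2/\varepsilon_i^2+1)(d+\mathrm{Log}(1/\delta_i))$ labels. Summing gives the stated bound. Each point needs at most one membership test per stage. ∎

### 7.3 Noise Conditions and the Approximation Loss

We attach to each point its own sequence of independent random seeds. A randomized classifier is then an ordinary classifier on the enlarged instance space. The class $\mathcal G$, the cost $c$, and the oracle ignore the seeds, and $\mu$ and $\mathrm{er}^\star$ are unchanged.

Replace round $i$ of Algorithm 3 by the following. Every call uses the pilot $h_{i-1}$, accuracy $\varepsilon'=\varepsilon_i/(m+1)$, and confidence parameter $\delta'=\delta/(2m(m+1))$. Let $Z_0$ be the whole space, and let $\gamma_j=\kappa2^{-j}$. For $j=0,1,\ldots$, proceed as follows.

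1. Let $\hat p_j$ be the fraction of $\lceil C_2\mathrm{Log}(1/\delta')/\varepsilon_i\rceil$ unlabeled points lying in $Z_j$.
2. If $\gamma_j\hat p_j>\varepsilon_i$, run Algorithm 1 on $U=Z_j$ with $\gamma=\gamma_j$. Use a new seed to give each point an index $k$ with distribution $\lambda$. Predict by $H$ on the points that lie in $U_k$ for their own index $k$, and let $Z_{j+1}$ be the rest of $Z_j$.
3. Otherwise, run Algorithm 2 with the single region $Z_j$ and the classifier built so far, taken equal to $h_{i-1}$ on $Z_j$. Its output is $h_i$, and the round ends.

Since $\gamma_m\le\varepsilon_i$, the round ends by $j=m$.

*Proof of Theorem 4.* Let $p_j=P(Z_j)$. By a Chernoff bound and a union bound, with probability at least $1-\delta$ every call succeeds and every estimate has $|\hat p_j-p_j|\le p_j/2+\varepsilon_i/8$.

The new seed is independent of everything used to define $H$ and the $U_k$. Thus Theorem 9(b) gives
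$$P_{Z_j\setminus Z_{j+1}}(e_H-\bar c)=\sum_k\lambda_kP_{U_k}(e_H-\bar c)\le\varepsilon'.$$
Summing over $j$, and using Lemma 10 for the last region, gives $\mathrm{er}(h_i)\le\beta+\varepsilon_i$.

If Algorithm 1 is run at level $j$, then $p_j\ge\varepsilon_i/(2\gamma_j)$. By Theorem 9(d), it requests $\lesssim(d+\bar\ell)\Gamma^2p_j/(\gamma_j\varepsilon_i)$ labels. If Algorithm 2 is run, then $p_j\le3\varepsilon_i/\gamma_j$. By Lemma 10, it requests $\lesssim(d+\bar\ell)\Gamma^3\big(p_j^2/\varepsilon_i^2+1/(\kappa\varepsilon_i)\big)$ labels. In both cases the number of labels is
$$\lesssim(d+\bar\ell)\,\Gamma^3\Big(\chi_j+\frac1{\kappa\varepsilon_i}\Big),\qquad\text{where }\chi_j=\min\Big\{\frac{p_j}{\gamma_j\varepsilon_i},\ \frac{p_j^2}{\varepsilon_i^2}\Big\}.$$

Clearly $\chi_0\le1/(\kappa\varepsilon_i)$. For $j\ge1$, the region $Z_j$ lies in the set $\bar\Delta$ from level $j-1$. Let $p=P(\bar\Delta)\ge p_j$ and $E=A+\varepsilon_i$. The pilot has excess error at most $2E$, so Theorem 9(c) gives $P_{\bar\Delta}|\mu|\le6E+6\gamma_jp$. Averaging $\mathbf 1_{\bar\Delta}$ over the seeds shows that
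$$p\le\rho(6E+6\gamma_jp).$$
If $\gamma_jp\le E$, concavity gives $p\le12\rho(E)$, so $\chi_j\le144\rho(E)^2/\varepsilon_i^2$. Otherwise, $t=12\gamma_jp$ has $t\ge E$ and $p\le\rho(t)$, so
$$\chi_j\le\frac{12p^2}{t\varepsilon_i}\le\frac{12\rho(t)^2}{t\varepsilon_i}.$$
In either case $\chi_j\lesssim\Lambda(\varepsilon_i)$. Concavity of $\rho$ also makes $\Lambda$ nonincreasing, so $\Lambda(\varepsilon_i)\le\Lambda(\varepsilon)$.

There are at most $m(m+1)\lesssim\Gamma^2$ calls, which proves the label bound. The bounds on unlabeled points and oracle calls follow from Theorem 9(d) and Lemma 10, since $\gamma_j>\varepsilon$ whenever Algorithm 1 is run. ∎

*Proof of Corollary 6.* Apply Condition 5 to the level sets of $\phi$ and use Jensen's inequality, to get $\rho(t)\le\min\{at^\alpha,1\}$. If $\alpha\le1/2$, the supremum in $\Lambda$ is at most $a^2(A+\varepsilon)^{2\alpha-1}$, so the second term of $\Lambda$ is at most $a^2(A+\varepsilon)^{2\alpha}/\varepsilon^2$. If $\alpha>1/2$, the supremum is at most $\sup_t\min\{a^2t^{2\alpha-1},1/t\}=a^{1/\alpha}$. ∎

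## Appendix A: Main Proofs

*Proof of Lemma 8.* For (a), let $N=|T|$. With probability at least $1-\delta/2$, we have $|N/n-1|\lesssim\sqrt{\mathrm{Log}(1/\delta)/n}$, and in particular $N\in[n/2,2n]$. Now
$$|\check P\phi-P\phi|\le\frac Nn|P_N\phi-P\phi|+\Big|\frac Nn-1\Big|P\phi .$$
Apply the last two facts of Section 6.1 conditionally on $N$, and use $P\phi\le\bar\ell$ in the second term. With probability at least $1-\delta$, every $\phi\in\mathcal E$ then has
$$|\check P\phi-P\phi|\lesssim\sqrt{\eta P\phi}+\eta,\qquad \eta=\frac{d\,\mathrm{Log}(n/d)+\bar\ell\,\mathrm{Log}(1/\delta)}n.$$
By the inequality of arithmetic and geometric means, the deviation is at most $\nu P\phi+C\eta/\nu$ for a universal $C$. For large $C_0$, we have $C\eta/\nu\le\zeta$.

For (b), we use the argument behind Ottaviani's maximal inequality. Call the independent randomness, together with the examples of $T$ in $\Delta^i$, the *history at time $i$*. The restrictions of a Poisson process to disjoint fixed sets are independent. By induction on $i$, this gives the following property:

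(∗) Given the history at time $i$, the restriction of $T$ to the complement of $\Delta^i$ is a Poisson process with intensity $nP$ on that set.

Suppose the bound in (b) first fails at time $i$, and choose a violating $\phi$ as a function of the history at that time. By (∗), the conditional mean of $\check P_{\mathcal X\setminus\Delta^i}\phi$ is $P_{\mathcal X\setminus\Delta^i}\phi$. Its conditional variance is at most
$$\frac{\bar\ell\,P\phi}n\le2\nu\zeta P\phi\le\tfrac12(\nu P\phi+\zeta)^2.$$
By Chebyshev's inequality, it is within $\nu P\phi+\zeta$ of its mean with conditional probability at least $1/2$. In that case $|\check P\phi-P\phi|>\nu P\phi+\zeta$, so the bound in (a) fails. Thus (b) fails with at most twice the probability that (a) fails. ∎

*Proof of Theorem 9.* Fix a stage $k$ and condition on the earlier stages. Write $\tau=\tau_k$ and $n=n_k$, and set $\nu=w/2$ and $\zeta=\tau/20$. Let $\hat P$ and $\check P$ be the empirical measures of $S$ and $T$, normalized by $n$. For $V\subseteq\mathcal X$, let $\xi(V)=\mathbb E[Yh(X)\mathbf 1_V(X)]$.

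**The good event.** Define the following functions to be zero outside $U_k$. On $U_k$, let
$$\mathsf b_g=\mathbf 1[h=y\ne g],\qquad \mathsf r_g=\mathbf 1[g=y\ne h]\qquad(g\in\mathcal G),$$
$$\mathsf b=c\,\mathbf 1[h=y],\qquad\mathsf r=(1-c)_+\mathbf 1[h\ne y],\qquad\mathsf o=(c-1)_+\mathbf 1[h\ne y].$$
On $U_k$ we have $e_g-e_h=\mathsf b_g-\mathsf r_g$ and $c-e_h=\mathsf b-\mathsf r+\mathsf o$. The classes $\{\mathsf b_g\}$ and $\{\mathsf r_g\}$ have VC dimension at most $d$. Let $\mathcal E$ consist of all these functions, together with $\mathbf 1_{U_k}$ and $1$.

Each set $B$ in Step 7 is determined by $S$ and the examples of $T$ in the current $\Delta$, so Lemma 8(b) and (∗) apply. We apply Lemma 8 with confidence parameter $\varepsilon\delta/200$, in three ways:

- part (a), to $S$ and to $T$;
- part (b), to the successive values of $\Delta$;
- part (a), conditionally on the history, to $\mathbf 1_B\mathbf 1[h=y]$ and $\mathbf 1_B\mathbf 1[h\ne y]$, for each $B$.

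The choice of $n_k$ permits this for large $C_1$. Since $\sum_k(4+6/\tau_k)\le200/\varepsilon$, the conclusions hold in all stages with probability at least $1-\delta$. We work on this event. It gives (e) and the first two bounds in (d).

Write $m_B=\check P_B(yh-2\gamma)$, so that $u=\Phi-m_B+\tau/4$. The last application of Lemma 8 gives
$$\xi(B)-3\gamma P(B)-2\zeta\ \le\ m_B\ \le\ \xi(B)-\gamma P(B)+2\zeta.\tag{8}$$

**The updates improve $H$.** By (3),
$$\Phi=(1+w-\gamma)\hat P\mathsf b_g+\gamma\check P_\Delta\mathsf b_g-(1-w)\hat P\mathsf r_g .$$
The relative sampling errors are at most $(1+2\gamma)\nu P\mathsf b_g\le wP\mathsf b_g$ and $\nu P\mathsf r_g\le wP\mathsf r_g$, so they are absorbed by the terms in $w$. Therefore
$$\Phi\ge P\mathsf b_g-P\mathsf r_g-\gamma P_{U_k\setminus\Delta}\mathsf b_g-3\zeta\ \ge\ P_\Delta(e_g-e_h)+\xi(B)-\gamma P(B)-3\zeta .$$
Here we used that $e_g-e_h=yh$ on $B$, and that $g=h$ on the rest of $U_k\setminus\Delta$. By (8),
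$$P_\Delta(e_g-e_h)\le\Phi-m_B+5\zeta=u.$$
At the start of the stage, $H=h$ on $U_k$. Hence the current $H$ always satisfies
$$P_{U_k}(e_H-e_h)\le v\le0.\tag{9}$$
Let $I_k\ge0$ be the decrease in $\mathrm{er}(H)$ during stage $k$. The stage changes $H$ only on $\Delta_k$, so $J_k=\sum_{j\ge k}I_j$. In particular, $\Pi_k\ge0$ and $\Pi_1\le\gamma Pc+1\le2$.

**The regions are small.** In an iteration that does not exit at Step 6, $\Phi<v-\tau$. By (8), the iteration decreases $v$ by at least
$$v-u>\tfrac34\tau+m_B\ge\tfrac12\tau+\xi(B)-3\gamma P(B).$$
The sets $B$ are disjoint. Summing over the $M_k$ such iterations and using (9),
$$\tfrac12M_k\tau+\xi(\Delta_k)\le I_k+3\gamma P(\Delta_k).\tag{10}$$
Since $\xi(\Delta_k)\ge-P(\Delta_k)$ and $I_k\le1$, we get $M_k<6/\tau$. So the loop ends by exiting at Step 6.

Summing (10) over the stages gives
$$\xi(\bar\Delta)\le\mathrm{er}(h)-\mathrm{er}(H)+3\gamma P(\bar\Delta).$$
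As $\xi(\bar\Delta)\ge P(\bar\Delta)-2\,\mathrm{er}(h)$ and $\gamma\le1/8$, this gives $P(\bar\Delta)\le5\,\mathrm{er}(h)$. Also, $|\mu|-h\mu$ is nonnegative and has mean $2(\mathrm{er}(h)-\mathrm{er}^\star)$. Thus $P_{\bar\Delta}|\mu|\le\xi(\bar\Delta)+2(\mathrm{er}(h)-\mathrm{er}^\star)$, and $\mathrm{er}(H)\ge\mathrm{er}^\star$ completes (c). Returning to (10), we find $M_k\tau/2\le8\,\mathrm{er}(h)$, which completes (d).

**The recursion.** Consider the iteration that exits, in which $\Delta=\Delta_k$. Since $\mathcal O$ dominates $c$,
$$\begin{aligned}\Phi&\le(1+w-\gamma)\hat P\mathsf b+\gamma\check P_{\Delta}\mathsf b-(1-w)\hat P\mathsf r+(1-w)\hat P\mathsf o\\&\le b_k-r_k+o_k-\gamma P_{U_k\setminus\Delta_k}\mathsf b+2w(b_k+r_k+o_k)+4\zeta .\end{aligned}$$
We have $P_{U_k\setminus\Delta_k}\mathsf b\ge b_{k+1}$. By (9) and the exit condition, $-I_k\le v\le\Phi+\tau$. Therefore
$$\gamma b_{k+1}+(r_k-b_k-o_k)-I_k\le2w(b_k+r_k+o_k)+2\tau .$$
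Let $q=D_k+J_k=r_k-b_k-(1+\kappa)o_k$. Then
$$r_k-b_k-o_k=q+\kappa o_k,\qquad b_k+r_k+o_k=q+2b_k+(2+\kappa)o_k .$$
Since $2w(2+\kappa)\le\kappa$, the terms in $o_k$ may be dropped, leaving
$$\gamma b_{k+1}+(1-2w)(D_k+J_k)-I_k\le4wb_k+2\tau .$$
Add $2wJ_k$ to both sides, and use $J_k-I_k=J_{k+1}$. This gives
$$\Pi_{k+1}+(1-2w)D_k\le4wb_k+2wJ_k+2\tau\le\Pi_k/4+2\tau,$$
which is (6), and completes (a).

Finally, multiply (6) by $4^{k-K}$ and sum over $k$. The terms in $\Pi$ telescope, so
$$(1-\gamma/8)\sum_{k=1}^K4^{k-K}D_k\le4^{-K}\Pi_1+4\cdot2^{-K}\le5\cdot2^{-K}.$$
Hence $\sum_k\lambda_kD_k\le6\cdot2^{-K}\le\varepsilon$. Together with (5), this proves (b). ∎

*Proof of Lemma 10.* By a Chernoff bound, $|\hat p-p|\le p/2+\varepsilon/8$ with probability at least $1-\delta/4$. If $\hat p\le\varepsilon/4$, then $p\le\varepsilon$, and $H$ satisfies the claim.

Otherwise $p/3\le\hat p\le3p$. This gives the bound on labels. A second Chernoff bound gives the bound on unlabeled points, with failure probability at most $\delta/4$.

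Let $Q$ be the distribution of $(X,Y)$ given $X\in V_K$, and let $Q_N$ be the empirical measure of the labeled examples. Let $k$ attain the minimum in the statement, and define
$$\psi_1=\min\{c,1\}\mathbf 1_{V_k}+e_H\mathbf 1_{V_K\setminus V_k},\qquad\psi_2=(c-1)_+\mathbf 1_{V_k}.$$
A chain of sets has at most $s+1$ traces on $s$ points. By Sauer's lemma, the class of all $g_{V_j,H}$ with $g\in\mathcal G$ and $j\le K$ therefore has VC dimension $\lesssim d$.

Put $\eta=\varepsilon/(4p)$. By the facts in Section 6.1, for large $C_2$, the following hold with probability at least $1-\delta/2$. Every member $g'$ of this class has $Qe_{g'}\le Q_Ne_{g'}+\eta$, and
$$Q_N\psi_1\le Q\psi_1+\eta,\qquad Q_N\psi_2\le(1+\kappa)Q\psi_2+\eta .$$
By domination and Step 3, $Q_Ne_{\hat h}\le Q_N(\psi_1+\psi_2)$. Thus
$$P_{V_K}e_{\hat h}=p\,Qe_{\hat h}\le p\big(Q\psi_1+(1+\kappa)Q\psi_2+3\eta\big)\le P_{V_k}\bar c+P_{V_K\setminus V_k}e_H+\varepsilon .$$
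Since $\hat h=H$ outside $V_K$, the claim follows. ∎

## Appendix B: Remarks on the Scope of the Results

Our classifiers are spliced from several outputs of the oracle, and generally do not belong to $\mathcal G$. The classifier of Theorem 4 is also randomized.

The guarantees compare the error rate with the comparator's surrogate risk. For the 0-1 and hinge losses, this benchmark equals the Bayes error when the model is well specified. For the quadratic and logistic losses it generally does not, so the well-specified results of [15] for strongly convex losses are not subsumed here.

The optimality claimed for Theorems 2 and 3 concerns the leading term. Like that of [13], the second term in Theorem 3 exceeds the general lower bound by a factor of $d$ and logarithms. When $\alpha>1/2$, the term $1/\varepsilon$ in Corollary 6 is necessary for some classes, but disagreement-based bounds are smaller when the disagreement coefficient is small.
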